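\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{mathtools, amssymb, enumitem}
\usepackage{thmtools, thm-restate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\reg}{reg}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}
\title{Computing Picard Schemes from Rank One Matrices}
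\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kweon and Venkatesh that the torsion component $\Pic^\tau X$ of the Picard scheme of a smooth projective variety $X$ is computable, together with its group law. We show that $\Pic^\tau X$, with its possibly non-reduced structure, is the image of a scheme of rank one matrices under an explicit polynomial map. One elimination then gives its equations, and one more gives the graph of addition. The construction extends Anderson's construction of Jacobians. It uses no Hilbert schemes, no primary decomposition, and no bound on the torsion of the N\'eron--Severi group.
\end{abstract}

\maketitle

\section{Introduction}

Grothendieck's Picard scheme $\Pic X$ organizes the line bundles on a projective variety $X$ into a group scheme, whose identity component is the Jacobian when $X$ is a curve; see \cite{Kle} for the theory and its history. The numerically trivial line bundles form an open and closed subgroup scheme $\Pic^\tau X$. Kweon and Venkatesh \cite{KV} recently proved that, for smooth $X$, one can compute equations for $\Pic^\tau X$ and for its group law. We prove their two theorems by a different and simpler algorithm.

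We fix a smooth, geometrically connected variety $X \subset \PP^r$ over a field $k$, given by homogeneous equations. Of $k$ we require only that its arithmetic operations and equality be computable. This includes the finitely generated fields of \cite{KV}, over which it is enough for $X$ to be connected (Remark~\ref{rem:connected}). The first theorem concerns the underlying scheme.

\begin{restatable*}{theorem}{MainEquations}\label{thm:equations}
An explicit algorithm computes, from the equations of $X$, homogeneous polynomials over $k$ that cut out the scheme $\Pic^\tau X$ in a projective space.
\end{restatable*}

The second concerns the group operations, which are described by their graphs.

\begin{restatable*}{theorem}{MainGroup}\label{thm:group}
In the same projective embedding, an explicit algorithm computes equations for the graphs of the addition $\alpha$, the inverse $\iota$, and the identity section $\epsilon$ of $\Pic^\tau X$.
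\end{restatable*}

Both statements hold in every characteristic and retain the nilpotents of $\Pic^\tau X$. They are the input from which \cite[Section~7]{KV} computes the abelianized geometric fundamental group and the first \'etale cohomology of $X$.

The proof in \cite{KV} makes Grothendieck's construction effective. It finds equations for a Hilbert scheme of $X$ by means of Gotzmann's theorems and a conversion between Stiefel and Pl\"ucker coordinates. It isolates the divisors of one numerical class by primary decomposition and by the bound of \cite{Kwe} on the torsion of the N\'eron--Severi group. It then computes the relation of linear equivalence, and forms the quotient inside a second Hilbert scheme.

We replace divisors by matrices. Let $m$ be a suitable explicit integer and put $n = \chi(\cO_X(m))$. If $\cL$ is numerically trivial, then bases $(s_i)$ of $H^0(\cL(m))$ and $(t_j)$ of $H^0(\cL^{-1}(m))$ give an $n \times n$ matrix $(s_it_j)$ of forms of degree $2m$, of rank one on $X$. The proof rests on two facts. First, \emph{every} rank one matrix of this size and degree with linearly independent rows and columns arises in this way, so there are no components to select. Second, a product of four determinants forgets the two bases but remembers $\cL$, so the quotient map is given by a formula.

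The closest earlier work is that of Anderson \cite{And}, who represents divisor classes on a curve over an algebraically closed field by rank one matrices, and obtains equations for the Jacobian and its group law. The use of such matrices is his idea, and our product of determinants is a variant of his \emph{abeliant}. Determinantal coordinates on more general moduli spaces of sheaves appear in \cite{AK}. What we add is a criterion for numerical triviality that makes the method work in every dimension (Proposition~\ref{prop:criterion}), and an argument that is valid for non-reduced Picard schemes over arbitrary fields. The criterion comes from adapting Mumford's regularity argument \cite[Lecture~14]{Mum}, which is applied to numerically trivial line bundles in \cite[Section~9.6]{Kle}. Comparing Hilbert polynomials by counting sections in a single degree is familiar from the work of Simpson and Le~Potier on semistable sheaves; see \cite[Section~4.4]{HL}. As in \cite{KV}, the abstract existence and properness of $\Pic^\tau X$ are taken as known. We make no claim of practical efficiency.

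Section~\ref{sec:notation} fixes notation and lists the classical results that we use. Section~\ref{sec:matrices} treats rank one matrices, and Section~\ref{sec:numerical} proves the criterion for numerical triviality. Section~\ref{sec:parameter} combines them to parametrize $\Pic^\tau X$. The two theorems are proved in Section~\ref{sec:pic}.

\section{Notation}\label{sec:notation}

Let $d$, $e$, and $P$ be the dimension, degree, and Hilbert polynomial of $X$, and let $H$ be the hyperplane class. We assume $d \ge 1$, since otherwise $\Pic^\tau X$ is trivial. Let $S$ be the homogeneous coordinate ring of $\PP^r$, let $I_X \subset S$ be the saturated ideal of $X$, and put $V_j \coloneqq H^0(X, \cO_X(j))$. Then $V_j = (S/I_X)_j$ for $j \ge \reg I_X$. The letter $R$ denotes a Noetherian $k$-algebra, and $X_R$ is the base change of $X$. A line bundle on $X_R$ is called numerically trivial if it is so on every geometric fiber. We write $\PP(W)$ for the space of lines in a vector space $W$.

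Besides Bertini's theorem, Serre vanishing, and cohomology and base change, we use the following classical results. In (F2)--(F4) the ground field is algebraically closed, $\cL$ is a line bundle on $X$, and $P_\cL(j) \coloneqq \chi(\cL(j))$.

\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item \emph{The Picard scheme} \cite[Sections~9.2 and 9.4--9.6]{Kle}. The presheaf $U \mapsto \pic(X \times U)/\pic(U)$ injects into its \'etale sheafification, which is represented by $\Pic X$. The numerically trivial classes form an open and closed subgroup scheme $\Pic^\tau X$, proper over $k$.

\item \emph{Regularity} \cite[Lecture~14]{Mum}. A coherent sheaf $\mathcal F$ on $\PP^r$ is $a$-regular if $H^q(\mathcal F(a-q)) = 0$ for all $q \ge 1$. In that case, for every $j \ge a$, it is $j$-regular, $\mathcal F(j)$ is globally generated, and $H^0(\mathcal F(j)) \otimes S_1 \to H^0(\mathcal F(j+1))$ is surjective.

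\item \emph{Riemann--Roch} \cite[Corollary~15.2.1]{Ful}. We have $P_\cL(j) = \int_X \exp(c_1(\cL) + jH)\operatorname{td}(X)$. Hence $P_\cL = P$ if $\cL$ is numerically trivial. For any $\cL$, up to terms of lower degree in $j$,
\begin{align}
P_\cL(j) - P(j) &= (\cL \cdot H^{d-1})\frac{j^{d-1}}{(d-1)!} + \cdots, \label{eq:RR1}\\
P_\cL(j) + P_{\cL^{-1}}(j) - 2P(j) &= (\cL \cdot \cL \cdot H^{d-2})\frac{j^{d-2}}{(d-2)!} + \cdots \qquad (d \ge 2). \label{eq:RR2}
\end{align}

\item \emph{The Hodge index theorem.} Let $d \ge 2$ and $\cL \cdot H^{d-1} = 0$. Then $\cL \cdot \cL \cdot H^{d-2} \le 0$, and equality holds only if $\cL$ is numerically trivial. The inequality is \cite[Theorem~V.1.9]{Har} on a smooth surface section, and the equality case is part of \cite[Theorem~9.6.3]{Kle}.

\item \emph{Gr\"obner bases} \cite[Chapter~15]{Eis}. Saturations, Hilbert polynomials, minimal free resolutions (hence regularities), and kernels of maps between finitely presented $k$-algebras are computable using only the arithmetic of $k$.
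\end{enumerate}

\section{Preliminaries on Rank One Matrices}\label{sec:matrices}

In this section we attach two objects to a rank one matrix of forms: a line bundle and a tensor.

\subsection{The Line Bundle of a Matrix}

\begin{definition}
Fix integers $c_1, \dots, c_N$, called weights, and let $G = (g_{ij})$ be an $N \times N$ matrix with $g_{ij} \in V_{c_i+c_j} \otimes R$. We say that $G$ has \emph{rank at most one} if its $2 \times 2$ minors are zero. A \emph{factorization} of $G$ through a line bundle $\cL$ on $X_R$ consists of sections $s_i \in H^0(\cL(c_i))$ and $t_j \in H^0(\cL^{-1}(c_j))$ with $g_{ij} = s_it_j$.
\end{definition}

\begin{lemma}\label{lem:factor}
Suppose that $G$ has rank at most one.
\begin{enumerate}
\item If the entries of $G$ have no common zero on $X_R$, then $G$ factors through a line bundle $\cL_G$, which is unique up to isomorphism.
\item If $R$ is a field and $G \ne 0$, then $G$ factors through some line bundle.
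\end{enumerate}
\end{lemma}
\begin{proof}
View $G$ as a map $\bigoplus_i \cO(-c_i) \to \bigoplus_j \cO(c_j)$, with image $\mathcal F$. A factorization of $G$ is the same as a factorization of this map through $\cL$.

(1) Where $g_{pq}$ is invertible, we have $g_{ij} = g_{iq}g_{pj}/g_{pq}$, so $\cO(-c_p) \to \mathcal F$ is an isomorphism. Thus $\mathcal F$ is a line bundle. In any factorization, neither the $s_i$ nor the $t_j$ have a common zero. The map to $\cL$ is therefore surjective and the map from $\cL$ is injective, so $\cL \cong \mathcal F$.

(2) The sheaf $\mathcal F$ has generic rank one. Since $X_R$ is smooth, $\mathcal F^{\vee\vee}$ is a line bundle \cite[Proposition~1.9]{Har2}. The inclusion of $\mathcal F$ in a vector bundle factors through $\mathcal F^{\vee\vee}$.
\end{proof}

\subsection{The Tensor of a Matrix}

Let $m, n \ge 1$, and put $W \coloneqq V_{2m}^{\otimes 2n}$. We regard elements of $W \otimes R$ as sections of $\cO(2m)^{\boxtimes 2n}$ on $(X^{2n})_R$, and write a point of $X^{2n}$ as $(x_1, \dots, x_n, y_1, \dots, y_n)$. The following is a diagonal entry of Anderson's abeliant \cite[\S2.8]{And}, with its two groups of auxiliary points allowed to vary independently.

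\begin{definition}\label{def:Theta}
For an $n \times n$ matrix $A = (a_{ij})$ with entries in $V_{2m} \otimes R$, define $\Theta(A) \in W \otimes R$ by
\[
\Theta(A) \coloneqq \sum_{\sigma, \tau, \rho, \pi \in \mathfrak S_n} \sgn(\sigma\tau\rho\pi)\, a_{\sigma(1)\pi(1)}(x_1)\, a_{\tau(1)\rho(1)}(y_1) \prod_{i=2}^n a_{\sigma(i)\rho(i)}(x_i)\, a_{\tau(i)\pi(i)}(y_i).
\]
\end{definition}

The coordinates of $\Theta(A)$ are forms of degree $2n$ in the coordinates of $A$. We give such a matrix $A$ the weights $c_i = m$. For sections $s = (s_1, \dots, s_n)$ of a line bundle, put $\Delta_s(x_1, \dots, x_n) \coloneqq \det(s_i(x_j))$. If $A = (s_it_j)$ is a factorization, then the four sums separate, and
\begin{equation}\label{eq:product}
\begin{split}
\Theta(A) = {}& \Delta_s(x_1, x_2, \dots, x_n)\, \Delta_s(y_1, y_2, \dots, y_n) \\
& \cdot \Delta_t(y_1, x_2, \dots, x_n)\, \Delta_t(x_1, y_2, \dots, y_n).
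\end{split}
\end{equation}

\begin{lemma}\label{lem:Theta}
Let $A = (s_it_j)$ be a factorization.
\begin{enumerate}
\item Transforming $s$ and $t$ by $g, g' \in \GL_n(R)$ multiplies $\Theta(A)$ by the unit $\det(gg')^2$.
\item If $R$ is a field, then $\Theta(A) \ne 0$ if and only if each of the tuples $s$ and $t$ is linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts follow from \eqref{eq:product}. For (2), note that $(X^{2n})_R$ is integral, and that $\Delta_s = \sum_\sigma \sgn(\sigma)\, s_{\sigma(1)} \otimes \dots \otimes s_{\sigma(n)}$ is nonzero exactly when $s$ is linearly independent.
\end{proof}

\section{Numerical Conditions}\label{sec:numerical}

We now choose $m$ so that numerical triviality can be read off from the two numbers $h^0(\cL(m))$ and $h^0(\cL^{-1}(m))$. The bound depends only on $P$, so we may work over any algebraically closed extension of $k$, and we do so in this section. We order polynomials totally by writing $Q \preceq Q'$ if $Q(j) \le Q'(j)$ for all large $j$. Put $\nabla Q(j) \coloneqq Q(j) - Q(j-1)$. Then $Q \preceq Q'$ implies $\nabla Q \preceq \nabla Q'$.

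\begin{definition}\label{def:mu}
For a Hilbert polynomial $P$ with leading term $ej^d/d!$, define $\mu(P)$ by recursion on $d$. If $d = 0$, put $\mu(P) \coloneqq 0$. If $d > 0$, put
\[
a \coloneqq \mu(\nabla P), \qquad b \coloneqq \left| e\binom{a+d}{d} - P(a) \right|, \qquad \mu(P) \coloneqq a + b + 1.
\]
\end{definition}

\begin{lemma}\label{lem:regularity}
Let $\cL$ be a line bundle on $X$ with $P_\cL \preceq P$.
\begin{enumerate}
\item We have $h^0(\cL(j)) \le e\binom{j+d}{d}$ for all $j \ge 0$.
\item If $P_\cL \ne P$, then $h^0(\cL(j)) < P(j)$ for all $j \ge \mu(P)$.
\item If $P_\cL = P$, then $\cL$ is $\mu(P)$-regular, and so $h^0(\cL(j)) = P(j)$ for all $j \ge \mu(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$, starting from the trivial case of a set of $e$ points. Let $d \ge 1$, and let $Y \subset X$ be a general hyperplane section. It is smooth of degree $e$, it is connected if $d \ge 2$, and its Hilbert polynomial is $\nabla P$. The exact sequence
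\begin{equation}\label{eq:restriction}
0 \to \cL(j-1) \to \cL(j) \to \cL|_Y(j) \to 0
\end{equation}
gives $P_{\cL|_Y} = \nabla P_\cL \preceq \nabla P$, so the induction hypothesis applies to $\cL|_Y$.

By \eqref{eq:RR1} we have $\cL \cdot H^{d-1} \le 0$. Thus $\cL(-1)$ has negative degree, and $h^0(\cL(-1)) = 0$. Now \eqref{eq:restriction} gives
\[
h^0(\cL(j)) \le \sum_{i=0}^{j} h^0(\cL|_Y(i)) \le \sum_{i=0}^{j} e\binom{i+d-1}{d-1} = e\binom{j+d}{d},
\]
which is (1).

Let $a$ and $b$ be as in Definition~\ref{def:mu}, and put $f(j) \coloneqq h^0(\cL(j)) - P(j)$. Then $f(a) \le b$ by (1). By \eqref{eq:restriction} and the induction hypothesis,
\begin{equation}\label{eq:monotone}
f(j) - f(j-1) \le h^0(\cL|_Y(j)) - \nabla P(j) \le 0 \qquad (j \ge a).
\end{equation}
Suppose that $f(j_0) \ge 0$ for some $j_0 \ge \mu(P)$. We claim that $\cL$ is $\mu(P)$-regular and that $P_\cL = P$. The claim gives (2). It also gives (3), since $P_\cL = P$ implies $f(j_0) = 0$ for large $j_0$.

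We have $b \ge f(a) \ge f(a+1) \ge \dots \ge f(a+b+1) \ge 0$. Hence $f(i) = f(i-1)$ for some $i$ with $a < i \le \mu(P)$, and both inequalities in \eqref{eq:monotone} are equalities for $j = i$. By induction, the second equality shows that $\nabla P_\cL = \nabla P$ and that $\cL|_Y$ is $a$-regular. The first shows that $H^0(\cL(j)) \to H^0(\cL|_Y(j))$ is surjective for $j = i$. Multiplying by linear forms and applying (F2) to $\cL|_Y$, we see that it is surjective for all $j \ge i$. It follows that
\[
H^q(\cL(j-1)) \to H^q(\cL(j)) \quad \text{is injective for } q \ge 1 \text{ and } j > i - q.
\]
Indeed, for $q = 1$ this is the surjectivity just proved, and for $q \ge 2$ we have $H^{q-1}(\cL|_Y(j)) = 0$. By Serre vanishing, $\cL$ is $i$-regular, hence $\mu(P)$-regular. Finally, $P_\cL - P$ is constant, and its value is $f(j_0) \ge 0$. Since $P_\cL \preceq P$, this constant is zero.
\end{proof}

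\begin{proposition}\label{prop:criterion}
Let $m \ge \mu(P)$ and $n = P(m)$. A line bundle $\cL$ on $X$ is numerically trivial if and only if
\[
h^0(\cL(m)) \ge n \quad \text{and} \quad h^0(\cL^{-1}(m)) \ge n.
\]
In that case both dimensions equal $n$, and both $\cL(m)$ and $\cL^{-1}(m)$ are globally generated and have no higher cohomology.
\end{proposition}
\begin{proof}
If $\cL$ is numerically trivial, then $P_\cL = P_{\cL^{-1}} = P$, and all the assertions follow from Lemma~\ref{lem:regularity}(3) and (F2).

Conversely, by Lemma~\ref{lem:regularity}(2), the two inequalities force $P_\cL \succeq P$ and $P_{\cL^{-1}} \succeq P$. Applying \eqref{eq:RR1} to $\cL$ and to $\cL^{-1}$ gives $\cL \cdot H^{d-1} = 0$, which settles the case $d = 1$. If $d \ge 2$, then \eqref{eq:RR2} gives $\cL \cdot \cL \cdot H^{d-2} \ge 0$, and $\cL$ is numerically trivial by (F4).
\end{proof}

\section{Computing the Parameter Scheme}\label{sec:parameter}

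We return to the field $k$, and fix for the rest of the paper the computable integers
\begin{equation}\label{eq:mn}
m \coloneqq \max\{\mu(P), \reg I_X\} \quad \text{and} \quad n \coloneqq P(m). \tag{$\ast$}
\end{equation}
Let $A$ be the generic $n \times n$ matrix with entries in $V_{2m}$: each entry is a linear combination of a fixed basis of $V_{2m}$ with indeterminate coefficients. Expanding the $2 \times 2$ minors of $A$ in a basis of $V_{4m}$ gives finitely many quadratic forms in these indeterminates. Let $B$ be the quotient of the polynomial ring by these forms. The $R$-points of $\Spec B$ are the $n \times n$ matrices of rank at most one with entries in $V_{2m} \otimes R$.

Let $\bT \subset \Spec B$ be the open subscheme where $\Theta \ne 0$. It carries the morphism $[\Theta] \colon \bT \to \PP(W)$.

\begin{proposition}\label{prop:T}
The set $\bT(R)$ consists exactly of the matrices $(s_it_j)$, where $\cL$ is a numerically trivial line bundle on $X_R$, and $s$ and $t$ are $R$-bases of $H^0(\cL(m))$ and $H^0(\cL^{-1}(m))$. The entries of such a matrix have no common zero. Moreover, every numerically trivial $\cL$ admits such bases, of size $n$, locally on $\Spec R$.
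\end{proposition}
\begin{proof}
First let $R$ be an algebraically closed field. Every $A \in \bT(R)$ is nonzero, so it has a factorization by Lemma~\ref{lem:factor}(2). By Lemma~\ref{lem:Theta}(2), a factored matrix $(s_it_j)$ lies in $\bT(R)$ if and only if $s$ and $t$ are each linearly independent. By Proposition~\ref{prop:criterion}, this holds if and only if $\cL$ is numerically trivial and $s$ and $t$ are bases. The products $s_it_j$ then have no common zero, by global generation.

Now let $R$ be arbitrary. If $\cL$ is numerically trivial, then by Proposition~\ref{prop:criterion} and cohomology and base change, the modules $H^0(\cL^{\pm1}(m))$ are locally free of rank $n$ and commute with base change. This proves the last assertion, and shows that $n$ sections form a basis if and only if they do so on every geometric fiber. Membership of a point of $\Spec B$ in $\bT$ is also tested on geometric fibers. It therefore remains only to see that every $A \in \bT(R)$ has a factorization. By the first paragraph its entries have no common zero, so Lemma~\ref{lem:factor}(1) provides one.
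\end{proof}

By the uniqueness in Lemma~\ref{lem:factor}(1), the rule $A \mapsto \cL_A$ is compatible with base change. It therefore defines a morphism $\lambda \colon \bT \to \Pic^\tau X$.

\begin{corollary}\label{cor:descent}
The morphism $\lambda$ has sections \'etale locally on $\Pic^\tau X$, and there is a unique morphism $\theta \colon \Pic^\tau X \to \PP(W)$ with $\theta \circ \lambda = [\Theta]$.
\end{corollary}
\begin{proof}
By (F1), an $R$-point of $\Pic^\tau X$ is represented \'etale locally by a line bundle. Choosing bases locally as in Proposition~\ref{prop:T} lifts it to $\bT$. Thus $\lambda$ is a surjection of \'etale sheaves. If $A, A' \in \bT(R)$ have the same image, then $\cL_A \cong \cL_{A'}$ locally on $\Spec R$, again by (F1). Locally the two matrices then differ by a change of bases, so $[\Theta(A)] = [\Theta(A')]$ by Lemma~\ref{lem:Theta}(1). Since $\PP(W)$ is an \'etale sheaf, $[\Theta]$ descends uniquely along $\lambda$.
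\end{proof}

\section{Computing \texorpdfstring{$\Pic^\tau X$}{the Torsion Component}}\label{sec:pic}

We first show that $\theta$ is a closed embedding. We then obtain its image, and the graph of addition, by elimination.

\subsection{The Projective Embedding}

To recover $\cL_A$ from $\Theta(A)$, we specialize all but one of the $2n$ points. The normalization used for this is modeled on \cite[\S\S2.3 and 2.5]{And}.

\begin{proposition}\label{prop:embedding}
The morphism $\theta \colon \Pic^\tau X \to \PP(W)$ is a closed embedding.
\end{proposition}
\begin{proof}
Let $\bar k$ be an algebraic closure of $k$, and put $R = \bar k[\eta]/(\eta^2)$. Since $\theta$ is proper, it suffices to show that it separates geometric points and tangent vectors, that is, that it is injective on $R$-points. \'Etale covers of $\Spec R$ split, so all $R$-points lift to $\bT$. Let $A = (s_it_j)$ and $A' = (s'_it'_j)$ be points of $\bT(R)$, with line bundles $\cL$ and $\cL'$, such that $\Theta(A') \in R^\times \Theta(A)$. We must show that $\cL \cong \cL'$.

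We evaluate sections at a point of $X(\bar k) \subset X(R)$ by trivializing $\cL$, $\cL'$, and $\cO(1)$ there, so that the values lie in $R$. The four determinants $\Delta_s, \Delta_t, \Delta_{s'}, \Delta_{t'}$ are nonzero modulo $\eta$, and $X^n_{\bar k}$ is integral. Hence there is a point $(p_1, \dots, p_n) \in X(\bar k)^n$ at which all four are units. By Lemma~\ref{lem:Theta}(1), we may change the four bases so that
\[
s_i(p_j) = t_i(p_j) = s'_i(p_j) = t'_i(p_j) = \delta_{ij}.
\]
Then $\Delta_s(x, p_1, \dots, \widehat{p_j}, \dots, p_n) = (-1)^{j-1}s_j(x)$, and likewise for $t$, $s'$, and $t'$. Choose $q \in X(\bar k)$ at which all $4n$ sections are units. By \eqref{eq:product}, for each $j$,
\[
\Theta(A)(x, p_2, \dots, p_n,\ q, p_1, \dots, \widehat{p_j}, \dots, p_n) = s_j(q)\,t_1(q) \cdot s_1(x)\,t_j(x)
\]
as sections of $\cO(2m)$ in the variable $x$. The same formula holds for $A'$. Therefore $s_1t_j$ and $s'_1t'_j$ differ by a unit of $R$, and the first rows of $A$ and $A'$ generate the same subsheaf of $\cO_{X_R}(2m)$.

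Since the $t_j$ generate $\cL^{-1}(m)$, this subsheaf is the image of $s_1 \colon \cL^{-1}(m) \to \cO_{X_R}(2m)$. This map of $R$-flat sheaves is injective modulo $\eta$, because $X_{\bar k}$ is integral, and so it is injective. Thus the subsheaf is isomorphic to $\cL^{-1}(m)$, and likewise to $\cL'^{-1}(m)$. Hence $\cL \cong \cL'$.
\end{proof}

From now on we identify $\Pic^\tau X$ with its image under $\theta$.

\subsection{Computing the Equations}

Fix a basis of $W$, and write $w_\gamma$ for the coordinates of a vector $w$. The next lemma is the usual computation of an image by elimination, stated so as to keep track of nilpotents.

\begin{lemma}\label{lem:elimination}
Let $C$ be a finitely presented $k$-algebra, let $w_1, \dots, w_l \in W \otimes C$, and let $U \subset \Spec C$ be the open subscheme where every $w_i$ is nonzero. Suppose that $([w_1], \dots, [w_l]) \colon U \to \PP(W)^l$ factors through a closed subscheme $Y$, and that $U \to Y$ has sections \'etale locally. Then $Y$ is defined by the kernel $J$ of
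\[
k[z_{i,\gamma}] \to C[u_1, \dots, u_l], \qquad z_{i,\gamma} \mapsto u_iw_{i,\gamma}.
\]
In particular, equations for $Y$ are computable by {\rm(F5)}.
\end{lemma}
\begin{proof}
The ideal $J$ is multihomogeneous, and a multihomogeneous polynomial $g$ lies in $J$ if and only if $g(w) = 0$ in $C$. Consider the affine chart of $\PP(W)^l$ where a monomial $z = z_{1,\gamma_1} \cdots z_{l,\gamma_l}$ is invertible. Its preimage in $U$ is $\Spec C[1/z(w)]$. Because of the local sections, $g$ restricts to zero on the part of $Y$ in this chart if and only if $g(w) = 0$ in $C[1/z(w)]$. This means that $z^Ng \in J$ for some $N$. So $J$ defines $Y$ in every chart.
\end{proof}

\MainEquations
\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Compute $I_X$, $P$, and the integers $m$ and $n$ of \eqref{eq:mn}.
\item Write down the quadrics defining $B$ and the coordinates $\Theta_\gamma \in B$ of the tensor in Definition~\ref{def:Theta}.
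\item Output generators of the kernel of $k[z_\gamma] \to B[u]$, $z_\gamma \mapsto u\Theta_\gamma$.
\end{enumerate}
By Corollary~\ref{cor:descent} and Proposition~\ref{prop:embedding}, Lemma~\ref{lem:elimination} applies with $U = \bT$ and $Y = \Pic^\tau X$. Hence the output defines $\Pic^\tau X$ in $\PP(W)$.
\end{proof}

Since $B$ is graded and the $\Theta_\gamma$ have the same degree, the result can be restated as the formula $\Pic^\tau X \cong \Proj k[\Theta_\gamma]$, where $k[\Theta_\gamma]$ is the subalgebra of $B$ that they generate.

\subsection{Computing the Group Structure}

Let $A = (s_it_j)$ and $A' = (s'_it'_j)$ be points of $\bT(R)$. Their Kronecker product $A \otimes A'$ is the $n^2 \times n^2$ matrix with entries $a_{ij}a'_{i'j'} = (s_is'_{i'})(t_jt'_{j'})$ and weights $2m$. Its entries have no common zero, and its line bundle is $\cL_A \otimes \cL_{A'}$. To compare this with the line bundle of a third matrix, we place both matrices on the diagonal of a larger matrix of rank one.

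\MainGroup
\begin{proof}
Let $\Spec C$ be the affine scheme of tuples $(A, A', A'', M, M')$ with the following properties. The matrices $A$, $A'$, $A''$ are points of $\Spec B$. The matrices $M$ and $M'$ have sizes $n^2 \times n$ and $n \times n^2$ and entries in $V_{3m}$. Finally, the block matrix
\[
G = \begin{pmatrix} A \otimes A' & M \\ M' & A'' \end{pmatrix},
\]
with weight $2m$ on the first $n^2$ indices and weight $m$ on the last $n$, has rank at most one. Expanding the minors in bases of the spaces $V_j$ gives an explicit presentation of $C$. Let $U \subset \Spec C$ be the open subscheme where $A$, $A'$, and $A''$ lie in $\bT$.

At an $R$-point of $U$, the entries of $G$ have no common zero, so $G$ factors through a line bundle $\cL_G$. Both diagonal blocks then factor through $\cL_G$, and the uniqueness in Lemma~\ref{lem:factor}(1) gives
\[
\cL_A \otimes \cL_{A'} \cong \cL_G \cong \cL_{A''}.
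\]
Hence $([\Theta(A)], [\Theta(A')], [\Theta(A'')])$ maps $U$ to the graph $\Gamma_\alpha \subset \PP(W)^3$.

Conversely, an $R$-point of $\Gamma_\alpha$ is \'etale locally a triple $(\cL, \cL', \cL \otimes \cL')$ of line bundles, with pairs of bases $(s,t)$, $(s',t')$, $(s'',t'')$ as in Proposition~\ref{prop:T}. Multiply the column with entries $s_is'_{i'}$ followed by $s''_i$ by the row with entries $t_jt'_{j'}$ followed by $t''_j$. The result is a matrix $G$ of the required form, so the point lifts to $U$. Lemma~\ref{lem:elimination} now computes $\Gamma_\alpha$.

Transposing $A$ exchanges $s$ and $t$, and so replaces $\cL_A$ by its inverse. By \eqref{eq:product}, its effect on $\Theta(A)$ is to exchange $x_1$ and $y_1$. Thus $\iota$ is induced by the linear involution $w \mapsto w^*$ of $W$ that exchanges these two tensor factors. Its graph consists of the pairs $([w], [w'])$ with $[w] \in \Pic^\tau X$ and $w^* \wedge w' = 0$. Finally, $\epsilon$ is the rational point $[\Theta((v_iv_j))]$, where $v_1, \dots, v_n$ is any basis of $V_m$.
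\end{proof}

\begin{remark}\label{rem:connected}
If $k$ is finitely generated, both theorems extend to a smooth connected $X$ that is not geometrically connected. Polynomials over $k$ can be factored, so we can compute a Galois closure $K/k$ of the finite separable extension $H^0(X, \cO_X)$, and the components $X_1, \dots, X_c$ of $X_K$. They are geometrically connected and conjugate, so they share the integers $m$ and $n$. Let $W_i$ be the space $W$ for $X_i$. The two theorems and the Segre embedding give equations over $K$ for
\[
(\Pic^\tau X)_K = \prod_i \Pic^\tau X_i \subset \PP(W_1 \otimes_K \dots \otimes_K W_c)
\]
and for the three graphs. The Galois group acts semilinearly on the tensor product, permuting its factors. The embedding is equivariant, because $\theta$ involves no choices. Linear algebra yields a basis of invariant vectors, and in the corresponding coordinates the saturated ideals of these subschemes are Galois stable. Expanding their generators in a $k$-basis of $K$ gives the required equations over $k$.
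\end{remark}

\end{document}
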